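# Topological phases and multicritical points of N-component Fermi superfluids with spin-orbit coupling and Zeeman fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine in closed form the nodes of uniform mean-field superfluids of $N\ge3$ sequentially coupled fermion states, for arbitrary mirror-symmetric Rabi and Zeeman fields. States with $r$ nodal rings and $s$ nodal surfaces exist if and only if $r+s\le N$ and $s\le N-2$. The topological charges of the rings distinguish at least $2^N-1$ phases, of which $2^{N-1}$ can meet at one point. For three components there are exactly seven such phases and three states with a nodal surface. All ten meet at the quintuple point of Kurkcuoglu and Sá de Melo, which we identify as a third-order exceptional point and generalize to every $N$. Finally, we prove that the zero-temperature thermodynamic potential is strictly convex in $|\Delta|^2$ above an explicit recoil energy. Each of these phases and points is then realized as the unique uniform mean-field ground state, stable against phase separation.

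---

The zeros of the excitation spectrum control the low-temperature physics of metals and superfluids, and changes in their topology produce quantum phase transitions without a change of symmetry [1]. In ultra-cold Fermi gases these zeros can be designed, because Raman beams generate tunable spin-orbit and Zeeman fields for two or more hyperfine states [2]. For two states, the superfluid has at most two nodal rings at zero detuning [3], and the rings bound flat bands of Majorana surface modes [4]. First-order transitions can preempt gapless phases [5], although strong spin-orbit coupling is known to stabilize them [6].

Kurkcuoglu and Sá de Melo studied three states numerically [7,8]. At zero quadratic Zeeman field they found a quintuple point, where four gapless superfluids and a gapped one meet. With interactions between all three states they found up to five rings [9]. In one dimension, Chen, Hu and Gao derived the three-state condition for the gap to close at zero momentum [10]. Yan, Wan and Wang showed that a chiral symmetry protects multiple Majorana modes in chains of many states [11].

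In this manuscript, we solve the classification problem of Refs. [7,8] analytically, for all quadratic Zeeman fields and any number of states. We then prove that the resulting phases can be global minima of the thermodynamic potential, which does not follow from solving the order parameter equation. As in those works, we use mean-field theory with pairing at zero center-of-mass momentum.

We set $\hbar=2m=1$ and start from the independent-particle Hamiltonian
$$
{\bf H}_0({\bf k})=k^2+{\bf M}-(h+\delta){\bf Z},\qquad h=2k_Tk_x, \tag{1}
$$
where ${\bf Z}={\rm diag}(1,0,\dots,0,-1)$. States $1$ and $N$ receive momentum transfers $\pm k_T\hat{\bf x}$, with $k_T>0$, and $\delta$ is the detuning. The real symmetric tridiagonal matrix ${\bf M}$ contains Zeeman shifts $M_{jj}=b_j$ and Rabi frequencies $M_{j,j+1}=\Omega_j>0$. We assume that it commutes with the mirror operation ${\bf P}:j\to N+1-j$, which leaves $N$ free parameters. The model of Ref. [7] has $N=3$, $(b_1,b_2,b_3)=(b_z,0,b_z)$ and $\Omega_1=\Omega_2=\Omega$.

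A contact attraction with scattering length $a_s$ acts between states $1$ and $N$. The order parameter tensor is ${\bf\Lambda}=\Delta{\bf ZP}$, and we take $\Delta>0$. After applying ${\bf P}$ to the hole components, the mean-field matrix becomes
$$
{\bf H}_{\rm MF}=\tau_z(\xi+{\bf M}-h{\bf Z})+(\Delta\tau_x-\delta){\bf Z}, \tag{2}
$$
where $\xi=k^2-\mu$ and the Pauli matrices $\tau_i$ act in particle-hole space.

The detuning can be eliminated from the search for nodes, since multiplying Eq. (2) on both sides by $e^{\theta\tau_x/2}$ preserves its determinant. For $|\delta|<\Delta$, the choice $\tanh\theta=\delta/\Delta$ gives the zero-detuning matrix with $\Delta^2$ replaced by $\Delta^2-\delta^2$. For $|\delta|>\Delta$, the choice $\tanh\theta=\Delta/\delta$ gives an unpaired gas with detuning $\pm\sqrt{\delta^2-\Delta^2}$. We set $\delta=0$ from now on.

The matrix in Eq. (2) then anticommutes with $\tau_y$. The quasi-particle energies $E_1,\dots,E_N\ge0$ are the singular values of its off-diagonal block
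$$
{\bf K}=\xi+{\bf M}-(h-i\Delta){\bf Z}.
$$
Let $p(\xi)=\det(\xi+{\bf M})$, and let $q(\xi)$ be the same determinant with states $1$ and $N$ removed. Mirror symmetry cancels the term of $\det{\bf K}$ linear in $h-i\Delta$, leaving $p-(h-i\Delta)^2q$. Thus
$$
\det{\bf K}=F(\xi)-h^2q(\xi)+2i\Delta h\,q(\xi),\qquad F=p+\Delta^2q. \tag{3}
$$
A zero with $h\neq0$ requires $q=F=0$, while a zero with $h=0$ requires only $F=0$. Therefore, *each real root $\xi_j>-\mu$ of $F$ gives one locus of nodes, of radius $\sqrt{\mu+\xi_j}$. It is a sphere if $q(\xi_j)=0$, and a ring in the plane $k_x=0$ otherwise.* The only other possible node is ${\bf k}=0$, when $F(-\mu)=0$. The degrees of $F$ and $q$ restrict the numbers of rings and surfaces to
$$
r+s\le N,\qquad s\le N-2. \tag{4}
$$
We use the labels $RrSs$ of Ref. [7] when $F(-\mu)\ne0$ and the roots above $-\mu$ are simple.

Near a ring, $\det{\bf K}\simeq F'(\xi_j)(\xi-\xi_j)+2i\Delta q(\xi_j)h$. Its phase winds around the ring with charge
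$$
\sigma_j={\rm sgn}\,[F'(\xi_j)q(\xi_j)]. \tag{5}
$$
We label a state without surfaces by its sequence of charges, from the outermost ring inward. The sequence is unchanged by small variations of ${\bf M}$, $\mu$ and $\Delta$, and defines what we call a *topological phase*.

The sum $\nu(k_\perp)$ of the charges with radius larger than $k_\perp$ is the winding number of $\det{\bf K}$ as $k_x$ runs from $+\infty$ to $-\infty$. This is the standard index counting protected Majorana surface modes [12]. When there are $N$ rings, the residue theorem gives $\sum_jq(\xi_j)/F'(\xi_j)=0$, so the charges cannot all agree. Hence $|\nu|\le N-1$.

For three components, $q=\xi$ and
$$
F=\xi^3+2b_z\xi^2+(b_z^2+\Delta^2-2\Omega^2)\xi-2\Omega^2b_z. \tag{6}
$$
A nodal surface exists only when $b_z=0$ and $\mu>0$. For $b_z\ne0$, the sum $-2b_z$ and the product $2\Omega^2b_z$ of the roots have opposite signs. If the roots are real and distinct, the largest is therefore positive, the smallest is negative, and the middle one has the sign of $-b_z$. Their charges are $(+,{\rm sgn}\,b_z,-)$. If there is only one simple real root, its charge is ${\rm sgn}\,b_z$. Keeping the roots above $-\mu$ gives the complete list in Table I.

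**Table I.** Superfluid states for $N=3$. The letter $S$ marks the position of a nodal surface.

| Nodes | Sequences, from the outside in |
|---|---|
| Fully gapped | empty |
| $R1S0$ | $(+)$, $(-)$ |
| $R2S0$ | $(+,+)$, $(+,-)$ |
| $R3S0$ | $(+,+,-)$, $(+,-,-)$ |
| $R0S1$, $R1S1$, $R2S1$, only at $b_z=0$ | $(S)$, $(+,S)$, $(+,S,-)$ |

The three states with a surface found in Refs. [7,8] are thus phase boundaries. As $b_z$ passes through zero, a ring spreads over a sphere and reappears with the opposite charge. The remaining transitions occur where two rings merge, $F=F'=0$, or where a locus shrinks to the origin, $F(-\mu)=0$. The latter is the condition of Ref. [10].

At $b_z=0$ we have $F=\xi(\xi^2+\Delta^2-2\Omega^2)$, which places the quintuple point at
$$
b_z=0,\qquad \mu=0,\qquad \Delta=\sqrt2\,\Omega. \tag{7}
$$
An arbitrarily small change of $\Omega$ produces either one or three real roots near zero. A still smaller $b_z$ selects the charge of the central root, and a small $\mu$ selects how many roots give nodes. Consequently, *all ten entries of Table I meet at this point.*

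The same method covers additional real pairing amplitudes $\Delta_{12}=\Delta_{23}=\Delta'\neq0$. These replace $\Omega_1$ and $\Omega_2$ in ${\bf K}$ by $\Omega\pm i\Delta'$, and give
$$
\det{\bf K}=\widetilde F-h^2\xi+2ih(\Delta\xi-2\Omega\Delta'),
$$
with $\widetilde F=F+2\Delta'^2(\xi+b_z)-4\Omega\Delta\Delta'$. There are at most three rings at $k_x=0$, and at most one further pair, at $\xi=2\Omega\Delta'/\Delta$ and $h^2=\widetilde F/\xi$. Five rings, the number reached in Ref. [9], cannot be exceeded with such order parameters.

We now return to $\Delta'=0$ and show that Eq. (4) is the only restriction on $r$ and $s$. Label the states by $n=0,\dots,L$, with $L=N-1$. Consider the reference chain with no Zeeman shifts, Rabi frequency $\sqrt2\,\Omega_0$ on the two end links, and $\Omega_0$ on the others. Put $\theta_l=\pi l/L$, $g_0=g_L=1/\sqrt2$, and $g_n=1$ otherwise.

The eigenvectors of ${\bf M}$ are $g_n\cos n\theta_l$, with eigenvalues $\lambda_l=2\Omega_0\cos\theta_l$ for $l=0,\dots,L$. Those of its interior block are $\sin n\theta_l$, with eigenvalues $\lambda_l^\circ=\lambda_l$ for $l=1,\dots,L-1$. It follows that
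$$
p=(\xi^2-4\Omega_0^2)\,q,\qquad F=(\xi^2-4\Omega_0^2+\Delta^2)\,q. \tag{8}
$$
All $N-2$ roots of $q$ therefore correspond to surfaces. For $\Delta>2\Omega_0$, the other two roots of $F$ are complex. For $\Delta<2\Omega_0\sin(\pi/L)$, they are the largest and smallest roots, with charges $+$ and $-$, respectively.

Each surface can be controlled separately. Under a mirror-symmetric perturbation, the splitting $d_l=\lambda_l-\lambda_l^\circ$ is, to first order,
$$
d_l=\frac2L\Big[\sum_{n=0}^{L}g_n^2\,\delta M_{nn}\cos2n\theta_l+2\sum_{n=0}^{L-1}g_ng_{n+1}\,\delta M_{n,n+1}\cos(2n+1)\theta_l\Big]. \tag{9}
$$
Since $\cos(2L-j)\theta_l=\cos j\theta_l$, this equals $\sum_{j=0}^Lc_j\cos j\theta_l$, where the $c_j$ are nonzero multiples of the $N$ independent perturbations. It is an arbitrary polynomial of degree at most $L$ in $\cos\theta_l$, so it can take any values at the $N-2$ distinct points involved. By the implicit function theorem, the exact splittings can be assigned any sufficiently small values, including zero.

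Let $\xi_l$ be the simple root of $F$ near $-\lambda_l^\circ$. We have $F(-\lambda^\circ_l)=p(-\lambda_l^\circ)$, which has the sign of $p'd_l$. By the mean value theorem, $F'(\xi_l)q(\xi_l)$ has the sign of $-p'q'd_l$. Equation (8) gives $p'q'<0$ there. The root thus remains a surface if $d_l=0$, and otherwise becomes a ring of charge
$$
\sigma_l={\rm sgn}\,d_l. \tag{10}
$$

Choosing $\mu$ now retains any desired number of the largest roots. Large $\Delta$ realizes all types with $r=0$, and small $\Delta$ realizes all types with $r\ge1$. Hence *the type $RrSs$ exists if and only if Eq. (4) holds*, which gives exactly $(N-1)(N+4)/2$ types.

The construction also realizes every charge sequence of length at most $N-2$, every sequence of length $N-1$ beginning with $+$, and every sequence of length $N$ beginning with $+$ and ending with $-$. The number of topological phases is therefore at least
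$$
(2^{N-1}-1)+2^{N-2}+2^{N-2}=2^N-1. \tag{11}
$$
This is optimal up to a factor of two, since Eq. (4) and $|\nu|\le N-1$ allow at most $2^{N+1}-3$ sequences. The sequence of $N-1$ positive charges attains the bound on $\nu$.

The reference chain is multicritical when $-\mu$ equals the smallest real root of $F$. For small $\Delta$, all $2^{N-1}$ of the above phases with $N-1$ or $N$ rings meet there. For large $\Delta$, all $3\cdot2^{N-3}$ phases with $N-3$ or $N-2$ rings meet there.

The quintuple point has the further property that all loci collapse to ${\bf k}=0$ together. To generalize it, we determine which polynomials $F$ can occur. We adapt the synthesis of electrical filters [13], together with the inverse spectral theory of mirror-symmetric chains [14].

Let $|\pm\rangle=(|1\rangle\pm|N\rangle)/\sqrt2$ and ${\bf G}=(\xi+{\bf M})^{-1}$. Separating even and odd states gives $p=p_+p_-$, $q=q_+q_-$ and $G_\pm\equiv\langle\pm|{\bf G}|\pm\rangle=q_\pm/p_\pm$. The cofactor formula gives $G_+-G_-=2G_{1N}=2(-1)^{N-1}t/p$, where $t=\prod_j\Omega_j$. Hence
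$$
(p_++i\Delta q_+)(p_--i\Delta q_-)=F+ic,\qquad c=2(-1)^{N-1}\Delta t. \tag{12}
$$
The first factor is $\det(\xi+{\bf M}+i\Delta|+\rangle\langle+|)$ in the even sector. Its zeros are not real, because $c\ne0$. They lie in the lower half-plane, with imaginary parts adding to $-\Delta$. The zeros of the second factor lie in the upper half-plane, with imaginary parts adding to $\Delta$.

The principal-value integral $\int d\xi\,\ln(|\xi-z|^2/\xi^2)=2\pi|{\rm Im}\,z|$ then yields the sum rule
$$
2\Delta=\sum_{j=1}^N|{\rm Im}\,\xi_j|+\frac1{2\pi}\int_{-\infty}^\infty d\xi\,\ln\Big(1+\frac{c^2}{F^2}\Big), \tag{13}
$$
where $\xi_j$ now runs over all roots of $F$. The integral increases continuously from $0$ to $\infty$ with $|c|$. Thus $F$ and $\Delta$ determine $c$, both factors in Eq. (12), and $G_{11}=(G_++G_-)/2$. The continued fraction of $G_{11}$ determines ${\bf M}$.

Conversely, take any real monic $F$ of degree $N$ with $\sum_j|{\rm Im}\,\xi_j|<2\Delta$, and choose $c$ from Eq. (13). Split $F+ic$ into monic factors with zeros in the lower and upper half-planes. The sum of all these zeros is real, so their imaginary parts add to $-\Delta$ and $+\Delta$, respectively. Equation (12) therefore defines real monic polynomials $p_\pm$ and $q_\pm$.

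By the Hermite-Biehler theorem, the real and imaginary parts of a polynomial with all zeros in the open lower (or upper) half-plane have real, simple, interlacing zeros. So each $G_\pm=q_\pm/p_\pm$ has positive residues adding to one. The imaginary part of Eq. (12) reads $\Delta(q_+p_--p_+q_-)=c$. It shows that $(G_++G_-)/2$ has $N$ distinct poles, with residues $|c|/(2\Delta|p'|)$, where $p=p_+p_-$. Such a function is $G_{11}$ for a unique real symmetric tridiagonal ${\bf M}$ with positive couplings [14].

The normalized eigenvectors of this matrix satisfy $u_1^2u_N^2=t^2/p'^2$. Thus $u_1^2$ and $u_N^2$ are both proportional to $1/|p'|$, and they coincide because each set sums to one. Uniqueness gives ${\bf PMP}={\bf M}$, and also $t=|c|/2\Delta$. Finally, Jacobi's identity for minors gives $q/p=G_{11}^2-G_{1N}^2=G_+G_-$, so the real part of Eq. (12) is $p+\Delta^2q=F$.

We have shown that *at fixed $\Delta$, mirror-symmetric chains correspond one-to-one to real monic polynomials of degree $N$ with $\sum_j|{\rm Im}\,\xi_j|<2\Delta$.* The inverse map is continuous, by invariance of domain.

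In particular, exactly one chain has $F=\xi^N$. Its matrix ${\bf M}+i\Delta{\bf Z}$ is nilpotent and tridiagonal with nonzero couplings. It is therefore a single Jordan block, that is, an exceptional point of order $N$. It is the counterpart of the Butterworth filter [13], whose relation to exceptional points was noted in photonics [15]. For $N=3$ we recover Eq. (7). For $N=4$ and $N=5$, substitution in Eq. (3) confirms that the chains have $b_j=0$ and
$$
\frac{(\Omega_1^2,\Omega_2^2)}{\Delta^2}=\big(\sqrt2-1,\;3-2\sqrt2\big)\quad\text{and}\quad\Big(\frac{3-\sqrt5}2,\;\frac{\sqrt5-2}2\Big),
$$
respectively.

Every small real perturbation of $\xi^N$ is realized by a nearby chain, so phases with $0,1,\dots,N$ nodal loci meet at $\mu=0$. For odd $N$, consider the family $F=\xi\prod_{j=1}^{(N-1)/2}(\xi^2-j^2y)$ with $y$ small. Reversing all $b_j$ maps $F(\xi)$ to $-F(-\xi)$, so uniqueness forces $b_j=0$ and hence $q(0)=0$. Varying $\mu$ gives $N+1$ types for $y>0$, and the additional type $R0S1$ for $y<0$. The $(y,\mu)$ plane thus contains an *$(N+2)$-tuple point*, of which the quintuple point is the first example.

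So far $\Delta$ and $\mu$ have been parameters. To establish that these states are ground states, we write $x=\Delta^2$ and examine the zero-temperature thermodynamic potential per volume, measured from the normal state:
$$
{\cal Q}(x)=-\frac{x}{8\pi a_s}+\int\frac{d^3k}{(2\pi)^3}\Big\{\frac x{2k^2}-\frac12\sum_{j=1}^N\big[E_j(x)-E_j(0)\big]\Big\}. \tag{14}
$$
It is continuously differentiable for $x>0$, because $\sum_jE_j$ is Lipschitz in $\Delta$ and smooth away from the nodes, and the differentiated integrand is $O(k^{-4})$. Let $w=\|{\bf M}-\mu\|$. We shall prove that
$$
k_T^2\ge(9+\ln N)\,w\quad\Longrightarrow\quad{\cal Q}''(x)\ge\frac{k_T}{512\pi^2x}\quad\text{for all }x>0. \tag{15}
$$
The mechanism is that negative curvature arises only from $k^2\lesssim w$, whereas positive curvature comes from Fermi surfaces extending to $k^2\simeq4k_T^2$.

We first express the curvature as a frequency integral. Put $\epsilon=k^2$, $z=\epsilon+i\omega$ with $\omega>0$, and $A_\pm=1/G_\pm(z-\mu)$. Eliminating the interior states from $\det({\bf H}_{\rm MF}+i\omega)$ gives
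$$
\prod_j(\omega^2+E_j^2)=|q(z-\mu)|^2D,\qquad D=\det(x+\Gamma\sigma_x\Gamma^*\sigma_x), \tag{16}
$$
where $\Gamma={\rm diag}(A_+,A_-)-h\sigma_x$ and $\sigma_x$ exchanges $|+\rangle$ and $|-\rangle$. Define
$$
\alpha={\rm Re}A_+\,{\rm Re}A_-,\quad \beta={\rm Im}A_+\,{\rm Im}A_-,\quad I={\rm Im}(A_+A_-^*),\quad Y=x+\alpha+\beta+h^2.
$$
Then $D=Y^2+I^2-4\alpha h^2>0$, and
$$
f\equiv-\partial_x^2\ln D=\frac{2(Y^2+4\alpha h^2-I^2)}{D^2}\ge-\frac2D. \tag{17}
$$
Using $\int_0^\infty d\omega\,\ln[(\omega^2+E^2)/(\omega^2+E'^2)]=\pi(E-E')$, we obtain
$$
{\cal Q}''=\frac{J}{16\pi^3k_T},\qquad J=\int_0^\infty d\epsilon\int_0^{2k_T\sqrt\epsilon}dh\int_0^\infty d\omega\,f. \tag{18}
$$
Equations (15) and (18) are understood in integrated form, as statements about second differences of ${\cal Q}$. The interchange of integrals is justified by the bound on the negative part of $f$ derived below.

Next we locate the region where $f$ can be negative. Each $1/A_\pm$ is an average of $1/(z+\lambda)$ over a probability distribution on $[-w,w]$. Reweight that distribution by $|z+\lambda|^{-2}$, and call its new mean and variance $m_\pm$ and $V_\pm\le w^2-m_\pm^2$. Then
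$$
A_\pm=\kappa_\pm(z+m_\pm),\qquad \kappa_\pm=1+\frac{V_\pm}{|z+m_\pm|^2}. \tag{19}
$$
For $\epsilon>w$ this implies $|{\rm Re}A_\pm-\epsilon|\le w$ and $\kappa_\pm\le\epsilon^2/(\epsilon^2-w^2)$. With $\kappa=\kappa_+\kappa_-\ge1$ and $a=|m_+-m_-|/2\le w$, we have
$$
\alpha=\kappa(\epsilon+m_+)(\epsilon+m_-)\ge-\kappa a^2,\qquad\beta=\kappa\omega^2,\qquad|I|=2\kappa a\omega.
$$
If $\epsilon\ge3w/2$, then $\alpha\ge\kappa a^2$. If $\omega\ge5w/2$, then $\omega^2-a^2\ge2a\omega$ and $\omega^2\ge3a^2$. In either case $\alpha+\beta\ge|I|$ and $3\alpha+\beta\ge0$, so
$$
Y^2+4\alpha h^2\ge(\alpha+\beta)^2+2h^2(3\alpha+\beta)\ge I^2.
$$
Thus $f\ge0$ outside the rectangle $\epsilon<3w/2$, $\omega<\omega_1\equiv5w/2$.

To bound the positive part $J_+$ of $J$, we keep only $\epsilon\ge5w$. There $\alpha\ge24\kappa a^2$ and $\kappa\le(25/24)^2$, which give
$$
I^2\le\frac{(\alpha+\beta)^2}{24},\qquad\beta+\frac{I^2}{\alpha+\beta}\le\gamma^2\omega^2,\qquad\gamma^2=\frac76\Big(\frac{25}{24}\Big)^2.
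$$
Set $v_\pm=x+\beta+(\sqrt\alpha\pm h)^2$ and $\chi=\sqrt\alpha-h$. Since $v_+\ge\alpha+\beta$,
$$
f=\frac{v_+^2+v_-^2-2I^2}{(v_+v_-+I^2)^2}\ge\frac{11/12}{(x+\gamma^2\omega^2+\chi^2)^2}.
$$
The range of $\chi$ contains $[\epsilon+w-2k_T\sqrt\epsilon,\ \epsilon-w]$. A given $\chi\ge0$ lies in this interval whenever $u=\epsilon-\chi$ is in $[5w,\,4k_T^2-3w]$, because then $(u+w)^2\le4k_T^2u\le4k_T^2\epsilon$. The integral of $(x+\gamma^2\omega^2+\chi^2)^{-2}$ over $\chi,\omega>0$ is $\pi/(4\gamma x)$, and $11/(12\gamma)>4/5$. Therefore
$$
J_+\ge\frac\pi{4x}\cdot\frac45\,(4k_T^2-8w). \tag{20}
$$

To bound the negative part $J_-$, let $S=\sqrt{D|_{h=0}}\ge x+\alpha+\beta$. Then
$$
D=(h^2-S)^2+2h^2(S+x+\beta-\alpha)\ge(h^2-S)^2+4h^2(x+\omega^2).
$$
Equation (17) and the integral $\int_0^\infty dh\,[(h^2-S)^2+C^2h^2]^{-1}=\pi/(2SC)$ give
$$
J_-\le\frac\pi{4x}\int_0^{3w/2}d\epsilon\,B(\epsilon),\qquad B=\int_0^{\omega_1}\frac{2x\,d\omega}{S\sqrt{x+\omega^2}}. \tag{21}
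$$

The function $S$ vanishes at the rings, and does so to high order at an exceptional point. We need estimates that are uniform in this degeneracy. The identity $S^2=|A_+A_-+x|^2+4x\beta$ gives $S\ge2\Delta\omega$. In addition, the left side of Eq. (16) increases with $\omega$, so
$$
S\ge S_0\,e^{-\omega^2/2\ell^2},\qquad \ell^{-2}=\sum_{j=1}^{N-2}(\epsilon-e_j)^{-2}.
$$
Here $S_0=|A_+A_-+x|_{\omega=0}$, and the $e_j$ are the zeros of $q(\epsilon-\mu)$.

Split the integral $B$ at $\omega_0=(4x/S_0^2+\ell^{-2})^{-1/2}$. By the second estimate, the part below $\omega_0$ is at most $\sqrt{1-\omega_0^2/\ell^2}\,e^{\omega_0^2/2\ell^2}\le1$. By the first, the part above $\omega_0$ is at most $\ln[1+\min(2\Delta,\omega_1)/\omega_0]$. Since $1/\omega_0\le2\Delta/S_0+1/\ell$,
$$
B\le1+\ln(1+\omega_1/\ell)+\ln(1+4x/S_0). \tag{22}
$$

For the first logarithm, we use $\sqrt{1+\omega_1/\ell}\le1+\sum_j\sqrt{\omega_1/|\epsilon-e_j|}$. Each term of the sum has average at most $\sqrt{40/3}<4$ over $[0,3w/2]$. By Jensen's inequality, the integral of this logarithm is at most $3w\ln(4N)$.

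For the second logarithm, let $A=\sqrt{A_+A_-}$ be the root with positive imaginary part for $\omega>0$. Then $\rho=(A-i\Delta)/(A+i\Delta)$ is analytic there, with $|\rho|\le1$. On the real axis $S_0=|\rho|\,|A+i\Delta|^2\ge x|\rho|$, so $1+4x/S_0\le5/|\rho|$. The subharmonic function $\ln|\rho|$ is at most the Poisson integral of its boundary values. Applying this at $z=2w+i\omega$, dividing by $\omega$ and letting $\omega\to0$ gives
$$
\frac1\pi\int_{-\infty}^\infty\frac{\ln(1/|\rho|)\,d\epsilon}{(\epsilon-2w)^2}\le\frac{2\Delta A'}{A^2+x}\bigg|_{2w}\le\frac{A'}A\bigg|_{2w}\le\frac1w.
$$
The last step follows from the spectral average for $1/A_\pm$, which gives $A_\pm>0$ and $A_\pm'/A_\pm\le1/(\epsilon-w)$ for real $\epsilon>w$. Hence $\int_0^{3w/2}\ln(1/|\rho|)\,d\epsilon\le4\pi w$.

Collecting the terms, and using $\tfrac32+3\ln4+\tfrac32\ln5+4\pi<21$, we find
$$
J_-\le\frac\pi{4x}(21+3\ln N)\,w. \tag{23}
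$$
Equations (20) and (23) yield
$$
J\ge\frac\pi{4x}\big[3.2\,k_T^2-(27.4+3\ln N)w\big].
$$
This is at least $\pi k_T^2/(32x)$ under the hypothesis of Eq. (15), which completes the proof.

Under that hypothesis, ${\cal Q}'$ increases strictly from $-\infty$ to $+\infty$. *For every scattering length, the order parameter equation ${\cal Q}'=0$ then has exactly one solution, which is the global minimum. Every $\Delta>0$ is obtained for exactly one value of $1/a_s$.* No mixture of uniform phases with the same average density can have lower energy.

The nodal classification does not depend on $k_T$. Every state constructed above is therefore a unique uniform ground state once $k_T$ satisfies Eq. (15) and $a_s$ is chosen accordingly. The same holds for a whole neighborhood of each multicritical point. For the quintuple point, $k_T^2/2m\ge15\,\Omega$ suffices.

These results can also be stated at fixed density $n=Nk_F^3/6\pi^2$. The density is continuous in ${\bf M}$, $\mu$, $\Delta$ and $k_T$, because the occupation numbers are bounded, continuous away from the nodes, and $O(k^{-4})$. At fixed ${\bf M}$, $\mu$ and $\Delta$, the ratio $k_T/k_F$ tends to zero as $k_T\to0$. It tends to $(N/2)^{1/3}$ as $k_T\to\infty$, when the two end states fill spheres of radius $k_T$. Every state above thus solves the order parameter and number equations at any prescribed $0<k_T/k_F<(N/2)^{1/3}$, including the value $0.35$ used in Refs. [7,8].

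The states built from Eq. (8) at large $\Delta$ are moreover global minima at any such ratio. Their construction is uniform for $\Delta\ge3\Omega_0$, since the real roots of $q+p/\Delta^2$ lie in $|\xi|\le\|{\bf M}\|$ and stay simple as $1/\Delta^2\to0$. At fixed $k_T$, we take $\Omega_0$ so small that Eq. (15) applies and $k_T/k_F$ exceeds the target at $\Delta=3\Omega_0$. Increasing $\Delta$ drives the ratio continuously to zero, so it passes through the target. This covers all phases with at most $N-2$ rings, and the point where $3\cdot2^{N-3}$ of them meet.

In summary, we have obtained the nodal loci of $N$-component superfluids in closed form and determined exactly which numbers of rings and surfaces occur. Nodal surfaces separate phases in which a ring has opposite charges, and there are at least $2^N-1$ topological phases. The quintuple point is a meeting point of ten states and the first of an infinite family of exceptional points. All these states are unique uniform mean-field ground states at sufficiently large recoil energy. Equation (15) is only a sufficient condition, and does not decide the global stability of the quintuple point at $k_T=0.35k_F$. We have also left open the complete list of sequences with $N-1$ or $N$ rings for $N\ge4$, and the effects of modulated pairing and fluctuations.

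---

[1] I. M. Lifshitz, Sov. Phys. JETP **11**, 1130 (1960).

[2] P. Wang *et al.*, Phys. Rev. Lett. **109**, 095301 (2012); L. W. Cheuk *et al.*, Phys. Rev. Lett. **109**, 095302 (2012); M. Mancini *et al.*, Science **349**, 1510 (2015).

[3] K. Seo, L. Han, and C. A. R. Sá de Melo, Phys. Rev. Lett. **109**, 105303 (2012).

[4] W.-Y. He, D.-H. Xu, B. T. Zhou, Q. Zhou, and K. T. Law, arXiv:1801.05182.

[5] M. Iskin and A. L. Subaşı, arXiv:1106.0473; arXiv:1211.4020.

[6] L. He and X.-G. Huang, arXiv:1207.2810.

[7] D. M. Kurkcuoglu and C. A. R. Sá de Melo, arXiv:1612.02365.

[8] D. M. Kurkcuoglu and C. A. R. Sá de Melo, arXiv:1811.07272.

[9] D. M. Kurkcuoglu and C. A. R. Sá de Melo, Phys. Rev. A **97**, 023632 (2018).

[10] J. Chen, H. Hu, and Gao Xianlong, arXiv:1405.0709.

[11] Z. Yan, S. Wan, and Z. Wang, arXiv:1504.03223.

[12] M. Sato, Y. Tanaka, K. Yada, and T. Yokoyama, Phys. Rev. B **83**, 224511 (2011); S. Tewari and J. D. Sau, Phys. Rev. Lett. **109**, 150408 (2012).

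[13] S. Darlington, J. Math. and Phys. **18**, 257 (1939); G. L. Matthaei, L. Young, and E. M. T. Jones, *Microwave Filters, Impedance-Matching Networks, and Coupling Structures* (McGraw-Hill, 1964).

[14] C. de Boor and G. H. Golub, Linear Algebra Appl. **21**, 245 (1978); V. X. Genest, S. Tsujimoto, L. Vinet, and A. Zhedanov, arXiv:1605.00708. For a single imaginary boundary term, see Yu. Arlinskii and E. Tsekanovskii, arXiv:math/0602033.

[15] A. D. Stone *et al.*, arXiv:2010.02470.
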